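\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calT}{\mathcal{T}}

\begin{document}
\title[Maximal hyperbolic cross multipliers]{Maximal hyperbolic cross multipliers\\ of variable anisotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
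\begin{abstract}
Consider the Fourier multipliers $m(\abs{\xi}\abs{\eta}^{a}/N)$ adapted to anisotropic hyperbolic crosses.
We show that their supremum over $N>0$ and $a\in A$ has $L^{p}$ norm at least $c\sqrt{\log \# A}$, for every finite set $A$ of positive exponents and regardless of the smoothness of $m$.
The corresponding means of a continuous function can diverge almost everywhere as soon as $a$ is allowed to deviate from a fixed exponent by more than $O(1/\log N)$.
This is the exact threshold for equiconvergence with the means of fixed exponent.
We also prove an analogue of Fefferman's divergence theorem for intersections of two crosses.
It implies that the maximal hyperbolic cross multiplier satisfies no inequality of Cotlar type.
\end{abstract}
\maketitle

\section{Introduction}

Hyperbolic crosses $\{\abs{\xi}\abs{\eta}^{a}\leq N\}$ are the natural frequency sets for approximating functions of dominating mixed smoothness \cite{DTU}.
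The exponent $a>0$ is the ratio of the smoothness parameters in the two variables.
Smooth multipliers adapted to these sets are bounded on $L^{p}$, $1<p<\infty$, by the Marcinkiewicz multiplier theorem, and Riesz means of this type were studied in \cite{ElK,Car}.
Pointwise convergence is more delicate.
For a fixed exponent, the question whether the supremum over $N$ is a bounded operator was posed in \cite{DT,SW}.
Saari and Thiele \cite{ST} treated it, for every fixed exponent, under a Lipschitz condition on the linearizing function.

The main source of counterexamples for maximal operators of this kind is a theorem of Karagulyan \cite{Kar}: the maximal Hilbert transform along any $n$ directions in the plane has $L^{2}$ norm at least $c\sqrt{\log n}$.
See \cite{LMP} for other exponents $p$ and \cite{GRSY} for families of curves.
Saari and Thiele asked whether Karagulyan's example can be modified so as to have implications for hyperbolic crosses.
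They also identified an obstruction: the example needs arbitrarily large discs between neighbouring boundary curves, and there are none between two dilates of a hyperbola.
In this article we give a construction that needs no such discs.
It settles, in the negative, the boundedness and convergence problems for crosses with a variable exponent and for intersections of two crosses.
It does not decide the boundedness question for a single exponent.

A \emph{profile} is a bounded Borel function $m:[0,\infty)\to\mathbb{C}$ with
\[
\lim_{r\to0}m(r)=m(0)=1,\qquad \lim_{r\to\infty}m(r)=0.
\]
Examples are $(1-r^{2})_{+}^{\delta}$, $e^{-r^{2}}$, and smooth cutoff functions.
We fix a profile and write $T_{N,a}$ for the Fourier multiplier operator with symbol $m(\abs{\xi}\abs{\eta}^{a}/N)$, both on $\R^{2}$ and on $\T^{2}$.
Let $\calC(\T^{d})$ be the Banach space of continuous functions whose Fourier coefficients vanish on the coordinate hyperplanes.
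All our periodic examples lie in this space, so the treatment of the coordinate axes plays no role.

\begin{theorem}\label{thm:main}
Let $A\subset(0,\infty)$ be non-empty.
\begin{enumerate}
\item If $A$ is finite, then for every $1\leq p<\infty$ there is a Schwartz function $f\neq0$ on $\R^{2}$ with
\begin{equation}\label{eq:main}
\norm[\big]{\sup_{a\in A}\sup_{N>0}\abs{T_{N,a}f}}_{p,\infty}
\geq c\sqrt{\log\#A}\,\norm{f}_{p},
\end{equation}
where $c>0$ is an absolute constant.
\item If $A$ is infinite, then there are $f\in\calC(\T^{2})$, $a_{\nu}\in A$, and $N_{\nu}\to\infty$ such that the sequence $T_{N_{\nu},a_{\nu}}f$ is unbounded almost everywhere.
\end{enumerate}
\end{theorem}

For large $A$, the proof of \eqref{eq:main} uses at most $(\#A)^{2}$ pairs $(N,a)$.
The rate of growth is optimal in terms of the number of pairs, see Proposition~\ref{prop:upper}.

The next result determines how far the exponent has to move.

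\begin{theorem}\label{thm:window}
Let $a_{0}>0$, and let $\lambda:[2,\infty)\to(0,\infty)$ be non-decreasing.
Call $(N,a)$ admissible if $a>0$ and $\abs{a-a_{0}}\leq\lambda(N)/\log N$.
\begin{enumerate}
\item If $\lambda$ is unbounded, then there are $f\in\calC(\T^{2})$ and admissible pairs $(N_{\nu},a_{\nu})$ with $N_{\nu}\to\infty$ such that both sequences
\[
T_{N_{\nu},a_{\nu}}f
\quad\text{and}\quad
T_{N_{\nu},a_{\nu}}f-T_{N_{\nu},a_{0}}f
\]
are unbounded almost everywhere.
\item If $\lambda$ is bounded and $m$ is a compactly supported $C^{2}$ function, then for every $f\in L^{2}(\T^{2})$ we have, almost everywhere,
\[
\lim_{N\to\infty}\ \sup_{a:\,(N,a)\text{ admissible}}\abs{T_{N,a}f-T_{N,a_{0}}f}=0.
\]
\end{enumerate}
\end{theorem}

In three or more dimensions, divergence occurs with fixed exponents and two dilation parameters.
For $\alpha\in[0,\infty)^{d}$ write $\abs{\xi}^{\alpha}=\prod_{r}\abs{\xi_{r}}^{\alpha_{r}}$.

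\begin{theorem}\label{thm:two}
Suppose that $\alpha,\beta\in[0,\infty)^{d}$ span a two-dimensional space that contains no coordinate axis.
Let $S_{N,N'}$ be the multiplier operator with symbol $m(\abs{\xi}^{\alpha}/N)\,m(\abs{\xi}^{\beta}/N')$.
Then $\sup_{N,N'}\abs{S_{N,N'}f}$ is not of weak type $(p,p)$ on $\R^{d}$ for any $1\leq p<\infty$.
Moreover, there are $f\in\calC(\T^{d})$ and $N_{\nu},N_{\nu}'\to\infty$ such that $S_{N_{\nu},N'_{\nu}}f$ is unbounded almost everywhere.
\end{theorem}

For example, $\exp(-s\partial_{1}^{2}\partial_{3}^{2}-t\partial_{2}^{2}\partial_{3}^{2})f$ can diverge almost everywhere as $s,t\to0$ for a continuous function $f$ on $\T^{3}$.
Theorem~\ref{thm:two} also has a consequence for a single cross in the plane.
The maximal operator in \cite{DT,SW} cannot be dominated by square functions followed by positive maximal operators.

\begin{corollary}\label{cor:cotlar}
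Fix $a>0$.
There do not exist a bounded linear operator $(Q_{k})_{k}:L^{2}(\R^{2})\to L^{2}(\R^{2};\ell^{2})$ and an order preserving map $\calP$ from the positive cone of $L^{2}(\R^{2};\ell^{2})$ to $L^{2}(\R^{2})$, with $\norm{\calP g}_{2}\lesssim\norm{g}_{L^{2}(\ell^{2})}$, such that
\[
\abs{T_{N,a}f}\leq\calP\big((\abs{Q_{k}f})_{k}\big)
\quad\text{a.e., for all $N>0$ and $f\in L^{2}(\R^{2})$.}
\]
\end{corollary}

These statements compare with earlier counterexamples as follows.
\begin{enumerate}
\item The examples of Fefferman \cite{Fef} for rectangular sums and of Karagulyan \cite{Kar} concern discontinuous symbols.
For $m=\one_{[0,1]}$, a bound like \eqref{eq:main} can be read off from \cite{Kar,LMP} by magnifying a neighbourhood of the frequency $(1,1)$.
For smooth profiles this gives no information, and smooth rectangular means converge almost everywhere on $L^{p}$, $p>1$.
The last fact also shows that the hypothesis on $\alpha,\beta$ in Theorem~\ref{thm:two} cannot be dropped.
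\item The examples for smooth multipliers in \cite{CGHS} use the freedom to prescribe the symbol arbitrarily on dyadic blocks.
With this freedom, the sharp growth for $n$ block multipliers in $\R^{d}$ is $(\log n)^{d/2}$ \cite{KKL}.
Here the blocks are selected by half-planes in logarithmic coordinates, so that only polynomially many patterns occur on a given set of blocks.
\end{enumerate}

We borrow three tools.
\begin{enumerate}
\item Frequencies are indexed by a binary tree, and the signs met along a branch determine the truncation.
This is the idea of \cite{Kar}, which goes back to rearrangements of the Haar system \cite{NU}.
\item The test functions are made bounded by a product of the form $\prod(1+\sqrt{-1}\,c_{i}r_{i})$, as in the work of Salem and Zygmund \cite{SZ}.
\item The upper bound in Appendix~\ref{sec:upper} follows the method of \cite{GHS}.
\end{enumerate}

The new element is the use of two trees that are traversed in opposite directions.
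One tree is of no use: along a branch all frequencies increase, so that every cross selects an initial segment, and the resulting sums are martingale partial sums.
We pair generation $i$ of the first tree with generation $J-1-i$ of the second.
The resulting frequencies are pairwise incomparable, but the sign of each term is now a product $U_{i}V_{J-1-i}$, and no other term has access to both factors.
We therefore let each tree control one parameter of the multiplier, in such a way that a term is selected exactly when both of its factors are $+1$.

\section{Discretization}\label{sec:disc}

\subsection{Double trees}
Fix an integer $J\geq256$.
A \emph{node} is a word in the letters $\pm1$ of length $\abs{u}<J$, and a \emph{leaf} is a word $U=(U_{0},\dotsc,U_{J-1})$ of length $J$.
We write $U^{i}=(U_{0},\dotsc,U_{i-1})$ for its initial word of length $i$.
There are fewer than $2^{J}$ nodes.
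For leaves $U,V$ let
\[
Z_{\pm}(U,V):=\#\{0\leq i<J: U_{i}=1,\ V_{J-1-i}=\pm1\}.
\]

\begin{definition}\label{def:tree}
Let $d=d'+d''$ with $d',d''\geq1$, and let $H\geq1$.
A \emph{double tree with margin $H$} assigns to each node $u$ points $p(u)\in[H,\infty)^{d'}$ and $q(u)\in[H,\infty)^{d''}$, so that every coordinate of $p$ and of $q$ increases by at least $H$ from a node to each of its children that is a node.
We write $z(u,v):=(p(u),q(v))\in\R^{d}$.
\end{definition}

The coordinates of $z(u,v)$ will be logarithms of frequencies.

\begin{definition}\label{def:cut}
A \emph{cut} is a pair $(\alpha,n)\in[0,\infty)^{d}\times\R$.
It is \emph{clear} if $\abs{\alpha\cdot z(u,v)-n}\geq H$ for all nodes $u,v$.
A \emph{region} $L$ consists of one or two cuts, and is called clear if they are.
It \emph{keeps} the pair $(u,v)$ if $\alpha\cdot z(u,v)<n$ for each of its cuts.
We let $\chi_{L}(u,v)=1$ in this case and $\chi_{L}(u,v)=0$ otherwise.
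Finally, $T_{L}$ denotes the multiplier operator with symbol
\[
m_{L}(\xi):=\prod_{(\alpha,n)\in L}m(e^{-n}\abs{\xi}^{\alpha}).
\]
\end{definition}

\subsection{The test function}
Fix a Schwartz function $\phi$ on $\R^{d}$ such that $\hat\phi$ is supported in $[-1,1]^{d}$ and $\abs{\phi}\geq1$ on $[0,1]^{d}$.
We write $\iota=\sqrt{-1}$.

\begin{proposition}\label{prop:test}
For every $B\geq1$ there is $H_{0}=H_{0}(J,B,d,m)$ with the following property.
Given a double tree with margin $H\geq H_{0}$, there are a trigonometric polynomial $F\in\calC(\T^{d})$ with $\norm{F}_{\infty}\leq3$ and a set $G\subset[0,1)^{d}$ with $\abs{G}\geq1-25/J$, such that to each $x\in G$ there correspond leaves $U,V$ for which the following holds.
\begin{enumerate}
\item $Z_{+}(U,V)\geq J/8$ and $Z_{-}(U,V)\geq J/8$.
\item Let $L$ be a clear region whose cuts satisfy $\sum_{r}\alpha_{r}\leq B$, and which keeps no pair $(U^{i},V^{j})$ with $i+j\geq J$. Then
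\begin{equation}\label{eq:test}
\abs[\Big]{T_{L}F(x)-\frac{\iota}{\sqrt J}\sum_{i+j=J-1}\chi_{L}(U^{i},V^{j})\,U_{i}V_{j}}\leq\frac12.
\end{equation}
The same is true with $T_{L}F(x)$ replaced by $T_{L}(\phi F)(x)/\phi(x)$, where $T_{L}$ now acts on $\R^{d}$.
\end{enumerate}
\end{proposition}

Here and below, $i$ and $j$ range over $\{0,\dotsc,J-1\}$.

\begin{proof}
Let $\kappa>0$ be small in terms of $J$.
Choose a real trigonometric polynomial $\rho$ on $\T$ with mean zero such that $\abs{\rho}\leq1$ everywhere and $\abs{\rho}>1-\kappa$ outside a set of measure at most $\kappa$.
A Fej\'er mean of the square wave will do.
Its degree $D$ depends only on $J$.

Write $x=(x',x'')\in\T^{d'}\times\T^{d''}$.
For a node $u$ put
\[
\omega_{u}:=(\lceil e^{p_{r}(u)}\rceil)_{r=1}^{d'},
\qquad
\rho_{u}(x'):=\rho(\omega_{u}\cdot x').
\]
Define functions $\pi_{w}$, for words $w$ of length at most $J$, and $h_{u}$ by
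\begin{equation}\label{eq:pi}
\pi_{\emptyset}:=1,\qquad
\pi_{(u,\pm1)}:=\pi_{u}\,\frac{1\pm\rho_{u}}{2},\qquad
h_{u}:=\pi_{u}\rho_{u}.
\end{equation}
The functions $\pi_{U}$ indexed by leaves are non-negative and sum to $1$.
Moreover, for a node $u$ of length $i$,
\begin{equation}\label{eq:h}
\sum_{U:\,U^{i}=u}\pi_{U}U_{i}=\pi_{(u,1)}-\pi_{(u,-1)}=h_{u}.
\end{equation}
Define functions $\tilde\rho_{v},\tilde\pi_{w},\tilde h_{v}$ of $x''$ in the same way, with $q$ in place of $p$.
Let
\[
\Phi(U,V):=\prod_{l=0}^{J-1}\Big(1+\frac{\iota}{\sqrt J}U_{l}V_{J-1-l}\Big)-1,
\qquad
F:=\sum_{U,V}\Phi(U,V)\,\pi_{U}\otimes\tilde\pi_{V}.
\]
Since $\abs{\Phi}\leq\sqrt e+1$, we have $\norm{F}_{\infty}\leq3$.

Expand the product, and sort its non-constant terms by the largest index $l=i$ and the smallest index $l=J-1-j$ that occur in them.
Such a term is $U_{i}V_{j}$ times a function of $U^{i}$ and $V^{j}$.
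Hence
\[
\Phi(U,V)=\sum_{i+j\geq J-1}c(U^{i},V^{j})\,U_{i}V_{j},
\]
where the coefficients $c(u,v)$ depend only on $J$, and $c(u,v)=\iota/\sqrt J$ if $\abs{u}+\abs{v}=J-1$.
By \eqref{eq:h},
\begin{equation}\label{eq:F}
F=\sum_{\abs{u}+\abs{v}\geq J-1}c(u,v)\,h_{u}\otimes\tilde h_{v}.
\end{equation}

We next locate the spectrum of each summand.
Every frequency of $h_{u}$ has the form $\sum_{w}k_{w}\omega_{w}$, where $w$ runs over $u$ and its ancestors, $\abs{k_{w}}\leq D$, and $k_{u}\neq0$.
For a proper ancestor $w$, the $r$-th coordinate of $\omega_{w}$ is at most $2e^{p_{r}(u)-H}$.
Also $1\leq e^{p_{r}(u)-H}$.
The same applies to $\tilde h_{v}$.
Thus, if $H$ is large in terms of $J$, every $\xi\in\R^{d}$ within $\ell^{\infty}$ distance $1$ of the spectrum of $h_{u}\otimes\tilde h_{v}$ satisfies
\begin{equation}\label{eq:spec}
\tfrac12e^{z_{r}(u,v)}\leq\abs{\xi_{r}}\leq4De^{z_{r}(u,v)},\qquad r=1,\dotsc,d.
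\end{equation}
In particular $F\in\calC(\T^{d})$, and all $h_{u},\tilde h_{v}$ have mean zero.
For such $\xi$ and each cut of $L$, we obtain
\[
\abs[\big]{\log(e^{-n}\abs{\xi}^{\alpha})-(\alpha\cdot z(u,v)-n)}\leq B\log(4D).
\]
Since $L$ is clear and $m$ is a profile, $\abs{m_{L}(\xi)-\chi_{L}(u,v)}$ is bounded by a quantity that depends only on $H,J,B,m$ and tends to $0$ as $H\to\infty$.
The Fourier coefficients of $h_{u}\otimes\tilde h_{v}$ have $\ell^{1}$ norm $O_{J}(1)$, and the Fourier transform of $\phi\,h_{u}\otimes\tilde h_{v}$ has $L^{1}$ norm $O_{J,d}(1)$.
Therefore, for $H\geq H_{0}$, both $T_{L}F$ and $T_{L}(\phi F)/\phi$ differ on $[0,1)^{d}$ by at most $1/4$ from
\begin{equation}\label{eq:ideal}
\sum_{\abs{u}+\abs{v}\geq J-1}\chi_{L}(u,v)\,c(u,v)\,h_{u}\otimes\tilde h_{v}.
\end{equation}

Let $G_{0}$ be the set on which $\abs{\rho_{u}},\abs{\tilde\rho_{u}}>1-\kappa$ for all nodes $u$.
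Its complement has measure at most $2^{J+1}\kappa$, since each map $x'\mapsto\omega_{u}\cdot x'$ sends Haar measure to Haar measure, and likewise in $x''$.
For $x\in G_{0}$ define leaves $U,V$ recursively by
\[
U_{i}:=\operatorname{sgn}\rho_{U^{i}}(x'),\qquad V_{j}:=\operatorname{sgn}\tilde\rho_{V^{j}}(x'').
\]
If each number $\rho_{u}(x')$ in \eqref{eq:pi} is replaced by its sign, then $h_{u}(x')$ changes by at most $J\kappa$.
It becomes $U_{i}$ if $u=U^{i}$, and $0$ if $u$ is not an initial word of $U$.
The same holds for $\tilde h_{v}$.
Hence the value of \eqref{eq:ideal} at $x$ is
\[
\sum_{i+j\geq J-1}\chi_{L}(U^{i},V^{j})\,c(U^{i},V^{j})\,U_{i}V_{j}+O_{J}(\kappa).
\]
This gives \eqref{eq:test} on $G_{0}$ if $\kappa$ is small enough.

It remains to arrange the first property.
By \eqref{eq:pi} and $\int h_{u}=0$, we have $\int\pi_{U}=2^{-J}$, and similarly $\int\tilde\pi_{V}=2^{-J}$.
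On the part of $G_{0}$ that corresponds to given leaves $U,V$, we have $\pi_{U}\otimes\tilde\pi_{V}\geq(1-\kappa)^{2J}$.
That part therefore has measure at most $(1-\kappa)^{-2J}4^{-J}$.
For uniformly distributed $(U,V)$, each of $Z_{\pm}$ is binomial with mean $J/4$ and variance $3J/16$.
By Chebyshev's inequality, it is less than $J/8$ with probability at most $12/J$.
So the set $G\subset G_{0}$ on which both $Z_{\pm}\geq J/8$ satisfies
\[
1-\abs{G}\leq2^{J+1}\kappa+(1-\kappa)^{-2J}\,\frac{24}{J}\leq\frac{25}{J},
\]
provided that $\kappa$ is small enough.
\end{proof}

\section{Tree constructions}\label{sec:trees}

\subsection{Variable exponent}
In this subsection $d'=d''=1$.
Let
\[
0<a_{0}<a_{1}<\dots<a_{2^{J}}.
\]
List the leaves in lexicographic order, with $+1$ before $-1$, and write $a_{V}:=a_{s}$ if $V$ is the $s$-th leaf, $1\leq s\leq2^{J}$.
For a node $v$, let $b(v)$ be the midpoint between the largest exponent of a leaf beginning with $(v,1)$ and the smallest exponent of a leaf beginning with $(v,-1)$.
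These two exponents are consecutive, so $b(v)$ differs from all $a_{s}$, and
\begin{equation}\label{eq:order}
a_{0}<b(v),\qquad a_{V}<b(V^{j})\iff V_{j}=1.
\end{equation}
Choose $\gamma,\delta\in(0,1)$ such that
\begin{equation}\label{eq:gd}
\abs[\Big]{\frac{a_{s}}{b(v)}-1}\geq\gamma
\quad\text{and}\quad
\frac{a_{s}}{b(v)}\geq1-\delta+\gamma
\end{equation}
for all $0\leq s\leq2^{J}$ and all nodes $v$.
This holds whenever $\gamma$ and $1-\delta$ are small enough.
The case $s=0$ shows that $\delta\geq2\gamma$.
Given $H\geq1$, put
\begin{equation}\label{eq:KL}
K:=\max\Big(\frac{4\delta}{\gamma},\frac{2}{1-\delta}\Big)\geq8,
\qquad
\Lambda:=H\max\Big(\frac{4^{J+2}}{\gamma},a_{2^{J}}\Big).
\end{equation}

\begin{lemma}\label{lem:plane}
There are a double tree with margin $H$ and numbers $n_{U,V}\in[\Lambda,2\Lambda K^{J}]$, indexed by pairs of leaves, such that the cuts $((1,a_{V}),n_{U,V})$ and $((1,a_{0}),n_{U,V})$ are clear and the following holds whenever $i+j\geq J-1$.
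\begin{enumerate}
\item The first cut keeps $(U^{i},V^{j})$ if and only if $i+j=J-1$ and $U_{i}=V_{j}=1$.
\item The second cut keeps $(U^{i},V^{j})$ if and only if $i+j=J-1$ and $U_{i}=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a word $w$ of length at most $J$ let
\[
\tau(w):=K^{J}-\delta\sum_{l<\abs{w}:\,w_{l}=-1}K^{J-1-l}\in[\tfrac34K^{J},K^{J}].
\]
Define
\[
p(u):=\Lambda\big(\tau(u)-K^{J-1-\abs{u}}\big),
\qquad
q(v):=\frac{\Lambda K^{\abs{v}}}{b(v)}.
\]
Then $p\geq\Lambda\geq H$ and $q\geq\Lambda/a_{2^{J}}\geq H$.
From a node of length $i\leq J-2$ to a child, $p$ increases by at least
\[
\Lambda K^{J-2-i}\big(K(1-\delta)-1\big)\geq\Lambda.
\]
By \eqref{eq:order} and \eqref{eq:gd}, we have $b(v)/b(v')\geq a_{0}/b(v')\geq1-\delta$ for all nodes $v,v'$.
Hence $q$ at least doubles from a node to a child.
So $p,q$ form a double tree with margin $H$.

Fix leaves $U,V$.
Since $\delta/(K-1)\leq\gamma/2$, we have
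\[
\Lambda\tau(U)-p(U^{i})=\Lambda K^{J-1-i}\big(1-\delta\one_{U_{i}=-1}-\vartheta_{i}\big),
\qquad 0\leq\vartheta_{i}\leq\gamma/2.
\]
Let $a\in\{a_{0},a_{V}\}$ and $r:=a/b(V^{j})$, and consider
\[
E:=p(U^{i})+aq(V^{j})-\Lambda\tau(U).
\]
If $i+j\geq J$, then \eqref{eq:gd} and $1/K\leq1-\delta$ give
\[
E\geq\Lambda K^{j}(r-1/K)\geq\Lambda\gamma.
\]
If $i+j=J-1$, then
\[
E=\Lambda K^{j}\big(r-1+\delta\one_{U_{i}=-1}+\vartheta_{i}\big).
\]
By \eqref{eq:gd}, this is at most $-\Lambda\gamma/2$ if $U_{i}=1$ and $r<1$, and at least $\Lambda\gamma$ otherwise.
In view of \eqref{eq:order}, both numbered assertions hold for every choice of $n_{U,V}$ in the interval $[\Lambda\tau(U),\Lambda\tau(U)+\Lambda\gamma/4]$, which is contained in $[\Lambda,2\Lambda K^{J}]$.

Divide this interval into $2\cdot4^{J}$ equal parts.
There are fewer than $2\cdot4^{J}$ numbers $p(u)+aq(v)$ with $u,v$ nodes and $a\in\{a_{0},a_{V}\}$, so the interior of some part contains none of them.
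Let $n_{U,V}$ be its midpoint.
Its distance to all those numbers is at least $\Lambda\gamma4^{-J-2}\geq H$, so both cuts are clear.
\end{proof}

\subsection{Two crosses}

\begin{lemma}\label{lem:two}
Let $\alpha,\beta$ be as in Theorem~\ref{thm:two}, and let $H\geq1$.
After a permutation of the coordinates that depends only on $\alpha,\beta$, there are a double tree with margin $H$ and clear regions
\[
L_{U,V}=\{(\alpha,n_{U}),(\beta,n'_{V})\},\qquad n_{U},n'_{V}\geq H,
\]
such that, for $i+j\geq J-1$, the region $L_{U,V}$ keeps $(U^{i},V^{j})$ if and only if $i+j=J-1$ and $U_{i}=V_{j}=1$.
\end{lemma}

\begin{proof}
By hypothesis, the orthogonal complement of $\{\alpha,\beta\}$ lies in no coordinate hyperplane.
It therefore contains a vector $w$ without zero entries.
Since $\alpha$ is non-negative and non-zero, $w$ has entries of both signs.
Order the coordinates so that $w=(w',-w'')$ with $w',w''$ positive, and split other vectors accordingly.
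Then $\alpha'\cdot w'=\alpha''\cdot w''>0$, and likewise for $\beta$.
Let $\bar\alpha,\bar\beta$ be the positive multiples of $\alpha,\beta$ for which these inner products equal $1$.

Since $\bar\alpha\neq\bar\beta$, we may assume $\bar\alpha'\neq\bar\beta'$, after replacing $w$ by $-w$ if necessary.
Both of these vectors have inner product $1$ with $w'$, so they are linearly independent.
Choose $g\in\R^{d'}$ with $\bar\alpha'\cdot g=1$ and $\bar\beta'\cdot g=0$.

For a word $u$ let $\psi(u):=\sum_{l<\abs{u}}u_{l}2^{-l-1}\in(-1,1)$.
For a leaf $U$, the difference $\psi(U)-\psi(U^{i})$ has sign $U_{i}$ and modulus at least $2^{-J}$.
With a large number $M$, put
\begin{align*}
p(u)&:=M(\abs{u}+1)w'+2^{J+1}\psi(u)g,
&\bar n_{U}&:=M(J+1)+2^{J+1}\psi(U),\\
q(v)&:=\big(M(\abs{v}+1)+\psi(v)\big)w'',
&\bar n'_{V}&:=M(J+1)+\psi(V).
\end{align*}
If $M$ is large enough, the numbers $\bar n_{U},\bar n_{V}'$ are positive, and all coordinates of $p,q$ are positive and strictly increasing along branches.
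For $z=z(U^{i},V^{j})$ we compute
\begin{align*}
\bar\alpha\cdot z-\bar n_{U}&=M(i+j-J+1)-2^{J+1}\big(\psi(U)-\psi(U^{i})\big)+\psi(V^{j}),\\
\bar\beta\cdot z-\bar n'_{V}&=M(i+j-J+1)-\big(\psi(V)-\psi(V^{j})\big).
\end{align*}
If $i+j=J-1$, these numbers are non-zero and have signs $-U_{i}$ and $-V_{j}$, respectively.
If $i+j\geq J$, the second one is at least $M-2>0$.

These finitely many strict inequalities survive a small perturbation of $\bar n_{U},\bar n'_{V}$.
We may thus also assume $\bar\alpha\cdot z(u,v)\neq\bar n_{U}$ and $\bar\beta\cdot z(u,v)\neq\bar n'_{V}$ for all nodes $u,v$.
Undo the normalization of $\alpha,\beta$, rescaling the levels accordingly.
Finally, multiply $p$, $q$, and all levels by a sufficiently large common factor to obtain the margin $H$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

In each case we will find, for every $J\geq256$, a finite set $\calT_{J}$ of multiplier operators and a function $F_{J}\in\calC(\T^{d})$ such that
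\begin{equation}\label{eq:large}
\norm{F_{J}}_{\infty}\leq3,\qquad
\abs[\big]{\{\max_{T\in\calT_{J}}\abs{TF_{J}}\geq\sqrt J/16\}}\geq1-25/J.
\end{equation}
Lemma~\ref{lem:baire} then produces a residual set of $f\in\calC(\T^{d})$ for which divergence holds along the sequence obtained by listing the sets $\calT_{J}$ one after another.
Note that $\sqrt J/8-1\geq\sqrt J/16$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\#A>2^{J}$, and choose $a_{0}<\dots<a_{2^{J}}$ in $A$.
Apply Lemma~\ref{lem:plane} and Proposition~\ref{prop:test} with $B=1+a_{2^{J}}$ and $H=\max(H_{0},J)$.
Let $x\in G$, let $U,V$ be the corresponding leaves, and put $N=N_{U,V}:=\exp(n_{U,V})$.
By \eqref{eq:test},
\begin{equation}\label{eq:values}
\abs[\Big]{T_{N,a_{V}}F(x)-\frac{\iota Z_{+}}{\sqrt J}}\leq\frac12,
\qquad
\abs[\Big]{T_{N,a_{0}}F(x)-\frac{\iota(Z_{+}-Z_{-})}{\sqrt J}}\leq\frac12.
\end{equation}
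The first inequality gives \eqref{eq:large} for the $4^{J}$ operators $T_{N_{U,V},a_{V}}$.
Since $N_{U,V}\geq e^{J}$, the second part of the theorem follows.

On $\R^{2}$, the same argument gives $\max_{U,V}\abs{T_{N_{U,V},a_{V}}(\phi F)}\geq\sqrt J/16$ on $G$.
We have $\abs{G}\geq1/2$ and $\norm{\phi F}_{p}\leq3(\norm{\phi}_{1}+\norm{\phi}_{\infty})$.
Taking the largest $J$ with $2^{J}<\#A$, we obtain \eqref{eq:main} for $\#A>2^{256}$.
For smaller sets take $f=\phi$, and note that $T_{N,a}\phi\to\phi$ uniformly as $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:window}, first part]
Fix $J$, and let $H$ be the constant $H_{0}$ of Proposition~\ref{prop:test} for $B=1+2a_{0}$.
For $0<\epsilon\leq2^{-J-2}$ put $a_{s}:=a_{0}(1+s\epsilon)$.
Each $b(v)$ equals $a_{0}(1+s'\epsilon)$ with a half-integer $s'\in(0,2^{J})$, so that
\[
\epsilon/4\leq\abs{a_{s}/b(v)-1}\leq2^{J}\epsilon.
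\]
Hence \eqref{eq:gd} holds with $\gamma=\epsilon/4$ and $\delta=2^{J+1}\epsilon$.
For small $\epsilon$, the constants \eqref{eq:KL} are $K=2^{J+5}$ and $\Lambda=4^{J+3}H/\epsilon$.
Thus
\[
\abs{a_{V}-a_{0}}\log N_{U,V}\leq a_{0}2^{J}\epsilon\cdot2\Lambda K^{J},
\]
and the right-hand side does not depend on $\epsilon$.
On the other hand, $\log N_{U,V}\geq\Lambda\to\infty$ as $\epsilon\to0$.
Since $\lambda(N)\to\infty$, we can choose $\epsilon$ so that all pairs $(N_{U,V},a_{V})$ are admissible and $N_{U,V}\geq J$.

The estimates \eqref{eq:values} hold as before.
Since $Z_{\pm}\geq J/8$, they give \eqref{eq:large} both for the operators $T_{N_{U,V},a_{V}}$ and for the differences $T_{N_{U,V},a_{V}}-T_{N_{U,V},a_{0}}$.
Any $f$ in the intersection of the two resulting residual sets has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:window}, second part]
Suppose that $\lambda\leq C$.
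An admissible pair with $N$ large can be written as $N=e^{n+s}$, $a=a_{0}+\theta/n$, with an integer $n\geq2C/a_{0}$ and $(s,\theta)\in R:=[0,1]\times[-C,C]$.
Put $\mu(t):=m(e^{t})$, so that $\abs{\mu'(t)}+\abs{\mu''(t)}\lesssim e^{-\abs{t}}$.
The symbol of $T_{N,a}-T_{N,a_{0}}$ vanishes on the axes.
At any other frequency $(k,l)\in\Z^{2}$ it equals
\[
\sigma_{n}=\mu\Big(t-n-s+\theta\,\frac{\log\abs{l}}{n}\Big)-\mu(t-n-s),
\qquad t:=\log\abs{k}+a_{0}\log\abs{l}.
\]
This is identically zero on $R$ unless $\log\abs{k}+\frac{a_{0}}{2}\log\abs{l}\leq n+O(1)$.
For the finitely many remaining frequencies we have $\log\abs{l}\lesssim n$, and hence
\[
\abs{\partial_{s}^{e_{1}}\partial_{\theta}^{e_{2}}\sigma_{n}}\lesssim e^{-\abs{t-n}}
\quad\text{on $R$, for }e_{1},e_{2}\in\{0,1\}.
\]
The fundamental theorem of calculus in each variable gives
\[
\sup_{R}\abs{g}^{2}\lesssim\sum_{e_{1},e_{2}\in\{0,1\}}\int_{R}\abs{\partial_{s}^{e_{1}}\partial_{\theta}^{e_{2}}g}^{2}.
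\]
Together with Parseval's identity, this yields
\[
\sum_{n}\norm[\big]{\sup_{(s,\theta)\in R}\abs{T_{N,a}f-T_{N,a_{0}}f}}_{2}^{2}
\lesssim\sum_{kl\neq0}\abs{\hat f(k,l)}^{2}\sum_{n}e^{-2\abs{t-n}}
\lesssim\norm{f}_{2}^{2}.
\]
In particular, the suprema tend to zero almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Apply Lemma~\ref{lem:two} and Proposition~\ref{prop:test} with $B=1+\sum_{r}(\alpha_{r}+\beta_{r})$ and $H=\max(H_{0},J)$.
Each $T_{L_{U,V}}$ is an operator $S_{N,N'}$ with $N,N'\geq e^{J}$.
For $x\in G$ and the corresponding region $L_{U,V}$, the sum in \eqref{eq:test} equals $Z_{+}\geq J/8$.
This gives \eqref{eq:large}, and hence divergence on $\T^{d}$.
Testing on $\phi F$ shows that the maximum of these $4^{J}$ operators has weak type $(p,p)$ norm $\gtrsim_{d}\sqrt J$ on $\R^{d}$.
Since $J$ is arbitrary, no weak type bound holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cotlar}]
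Suppose that $Q_{k}$ and $\calP$ exist.
In what follows, $N$ and $N'$ range over an arbitrary finite set, and the implicit constants do not depend on it.
The hypothesis implies
\begin{equation}\label{eq:single}
\norm[\big]{\max_{N}\abs{T_{N,a}g}}_{2}\lesssim\norm{g}_{2}.
\end{equation}
Let $f\in L^{2}(\R^{2}_{x}\times\R^{2}_{y})$, and indicate by a superscript the variable in which an operator acts.
Since $\calP$ preserves order, for almost every $y$ we have
\[
\max_{N,N'}\abs{T^{x}_{N,a}T^{y}_{N',a}f(\cdot,y)}
\leq\calP\Big(\big(\max_{N'}\abs{Q^{x}_{k}T^{y}_{N',a}f(\cdot,y)}\big)_{k}\Big).
\]
Take $L^{2}$ norms, first in $x$ and then in $y$.
The operators $Q_{k}^{x}$ and $T^{y}_{N',a}$ commute, so \eqref{eq:single} gives
\[
\norm[\big]{\max_{N,N'}\abs{T^{x}_{N,a}T^{y}_{N',a}f}}_{2}^{2}
\lesssim\sum_{k}\norm[\big]{\max_{N'}\abs{T^{y}_{N',a}Q^{x}_{k}f}}_{2}^{2}
\lesssim\sum_{k}\norm{Q_{k}^{x}f}_{2}^{2}
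\lesssim\norm{f}_{2}^{2}.
\]
This contradicts the lower bound in the proof of Theorem~\ref{thm:two} for $\alpha=(1,a,0,0)$ and $\beta=(0,0,1,a)$.
\end{proof}

\appendix
\section{An upper bound for finitely many crosses}\label{sec:upper}

\begin{proposition}\label{prop:upper}
Let $m$ be smooth, compactly supported, and equal to $1$ near $0$.
Let $I\subset(0,\infty)$ be compact and $1<p<\infty$.
Then, for any $n\geq2$ pairs $(N_{\nu},a_{\nu})\in(0,\infty)\times I$,
\[
\norm[\big]{\max_{\nu}\abs{T_{N_{\nu},a_{\nu}}f}}_{L^{p}(\R^{2})}\lesssim_{p,m,I}\sqrt{\log n}\,\norm{f}_{p}.
\]
\end{proposition}

\begin{proof}
We use two facts about functions $g\in L^{p}(\R)$.
Let $D_{k}$ be the dyadic martingale differences, $Sg=(\sum_{k}\abs{D_{k}g}^{2})^{1/2}$, and let $g^{*}$ be the dyadic martingale maximal function.
By \cite{CWW}, for $s>0$ and $0<\epsilon<1/2$,
\begin{equation}\label{eq:CWW}
\abs{\{g^{*}>2s,\ Sg\leq\epsilon s\}}\lesssim e^{-c/\epsilon^{2}}\abs{\{g^{*}>s\}}.
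\end{equation}
Let $P_{j},\tilde P_{j}$ be smooth Littlewood--Paley projections with $\sum_{j}P_{j}=\mathrm{Id}$ and $\tilde P_{j}P_{j}=P_{j}$.
For $1<r\leq2$ there is $\theta<1$ such that
\begin{equation}\label{eq:KKL}
\abs{D_{k}\tilde P_{j}g}\lesssim\theta^{\abs{j-k}}M_{r}g,
\end{equation}
where $M_{r}g=(M\abs{g}^{r})^{1/r}$ and $M$ is the Hardy--Littlewood maximal operator; see \cite[Lemma 2.1]{KKL}.

We let all these operators act in the first variable, and put $g_{\nu}:=T_{N_{\nu},a_{\nu}}f$.
By the Marcinkiewicz multiplier theorem and Doob's inequality, $\norm{g_{\nu}^{*}}_{p}\lesssim\norm{f}_{p}$.
After a dilation in each variable, the symbol of $P_{j}T_{N,a}$ becomes $\varphi(\xi)m(\abs{\xi}\abs{\eta}^{a})$, where $\varphi$ is the symbol of $P_{0}$.
For $a\in I$, these functions form a bounded subset of $C_{c}^{\infty}(\R^{2})$.
Hence $\abs{P_{j}g_{\nu}}\lesssim M_{\mathrm{str}}\tilde P_{j}f$, where $M_{\mathrm{str}}$ is the strong maximal operator.
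Fix $1<r<\min(p,2)$.
By \eqref{eq:KKL}, for every $\nu$,
\[
Sg_{\nu}\leq W:=C\Big(\sum_{j}(M_{r}M_{\mathrm{str}}\tilde P_{j}f)^{2}\Big)^{1/2}.
\]
The Fefferman--Stein and Littlewood--Paley inequalities give $\norm{W}_{p}\lesssim\norm{f}_{p}$.
By \eqref{eq:CWW},
\[
\abs{\{\max_{\nu}\abs{g_{\nu}}>2s\}}
\lesssim\abs{\{W>\epsilon s\}}+e^{-c/\epsilon^{2}}\sum_{\nu}\abs{\{g_{\nu}^{*}>s\}}.
\]
Integrating in $s$, we obtain $\norm{\max_{\nu}\abs{g_{\nu}}}_{p}^{p}\lesssim(\epsilon^{-p}+ne^{-c/\epsilon^{2}})\norm{f}_{p}^{p}$.
Take $\epsilon$ to be a small multiple of $(\log n)^{-1/2}$.
\end{proof}

\section{The category argument}\label{sec:baire}

\begin{lemma}\label{lem:baire}
For $J\geq256$, let $\calT_{J}$ be a finite set of bounded linear operators on $L^{2}(\T^{d})$, and let $F_{J}\in\calC(\T^{d})$ satisfy \eqref{eq:large}.
Then $\limsup_{J}\max_{T\in\calT_{J}}\abs{Tf}=\infty$ almost everywhere for a residual set of $f\in\calC(\T^{d})$.
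\end{lemma}

\begin{proof}
Write $\mathcal{M}_{J}f:=\max_{T\in\calT_{J}}\abs{Tf}$.
For $k\geq1$, let $\mathcal{U}_{k}$ be the set of $f\in\calC(\T^{d})$ such that $\abs{\{\mathcal{M}_{J}f>k\}}>1-2/k$ for some $J$.
This set is open, because each $\mathcal{M}_{J}$ is continuous on $L^{2}$.

To see that it is dense, fix $f$ and $\epsilon>0$.
Choose $J\geq\max(256,25k)$ with $\epsilon\sqrt J/16>2k$, and consider $f_{l}:=f+l\epsilon F_{J}$ for $l=1,\dotsc,2k$.
At almost every point where $\mathcal{M}_{J}F_{J}\geq\sqrt J/16$, the triangle inequality shows that $\mathcal{M}_{J}f_{l}\leq k$ for at most one $l$.
So for some $l$,
\[
\abs{\{\mathcal{M}_{J}f_{l}\leq k\}}\leq\frac{25}{J}+\frac{1}{2k}<\frac2k.
\]
Thus $f_{l}\in\mathcal{U}_{k}$, and $\norm{f_{l}-f}_{\infty}\leq6k\epsilon$.

For $f$ in the residual set $\bigcap_{k}\mathcal{U}_{k}$, we have $\sup_{J}\mathcal{M}_{J}f=\infty$ almost everywhere.
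Since each $\mathcal{M}_{J}f$ is finite almost everywhere, the claim follows.
\end{proof}

\end{document}
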